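\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Harmonic functions of Ruelle operators]{Ruelle operators: Existence of harmonic functions, and the representations they induce}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C30, 42C40, 43A65; Secondary 22D10, 37A40}
\keywords{Transfer operator, harmonic function, scaling vector, wavelet representation, Baumslag--Solitar group, solenoid, capacity}

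\begin{abstract}
Let $N\geq2$, and let $R$ be the Ruelle operator on the circle defined by a filter $m_0$. A theorem of Jorgensen matches the solutions $h\in L^1(\T)$, $h\geq0$, of $Rh=h$ with the normal representations of the relation $UVU^{-1}=V^N$ that have a cyclic scaling vector. We determine both sides of this correspondence. For every measurable filter we list all solutions, and for every $1\leq p\leq\infty$ we give a necessary and sufficient condition for a nonzero solution in $L^p$. For H\"older filters, with zeros allowed, the condition is expressed by the geometric mean of $|m_0|^2$ and the spectral radius of $R$, and all endpoint cases are decided. We also characterize, without reference to a filter, the normal representations which are generated by one scaling vector, or by a refinable system of $d$ vectors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Intr}

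Two equations are attached to a wavelet filter $m_0\colon\T\to\C$ and a scale $N\geq2$. The first is the \emph{scaling equation}
\begin{equation}\label{scal}
U\varphi=m_0(V)\varphi ,
\end{equation}
where $U$ and $V$ are unitary operators with $UVU^{-1}=V^N$, for example dilation and translation in $L^2(\R)$. The second is the eigenvalue problem
\begin{equation}\label{harm}
Rh=h,\qquad h\in L^1(\T),\quad h\geq0,
\end{equation}
for the \emph{Ruelle operator}
\[
(Rf)(z)=\frac1N\sum_{w^N=z}|m_0(w)|^2f(w).
\]
Jorgensen \cite[Theorem 2.4]{Jor01} proved that the two are equivalent when $m_0$ is bounded and nonzero almost everywhere. Each solution $h$ of \eqref{harm} is the spectral density of a cyclic solution $\varphi$ of \eqref{scal}, in a representation which is unique up to unitary equivalence. The theorem does not tell us for which filters there is a nonzero $h$, what the solutions are, or which representations arise. The aim of this paper is to answer these three questions, with no condition on $m_0$ other than measurability.

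We first recall what is known. Dutkay and Jorgensen \cite{DJ07} extended the correspondence to filters that vanish on sets of positive measure. The representations were realized on the solenoid in \cite{Dut06,DJ07}, and matrix filters were treated in \cite{DR07}. The representation in $L^2(\R)$ is a direct integral of irreducible ones \cite{LPT01}. After \cite{DS11}, Dutkay, Jorgensen and Silvestrov \cite{DJS12} proved the same for $h=1$ whenever $R1=1$, $\log|m_0|\in L^1$, and $|m_0|$ is not constant. They also found the Martin boundary of the random walk on a tree of preimages. Generalized multiresolutions are classified by their filters in \cite{BFMP10}. Existence theorems for \eqref{harm} are available for special filters. Herv\'e \cite{Her95} treats smooth solutions for low-pass filters. When $|m_0|$ is a multiple of an indicator function, the solutions are conditionally invariant densities, and large families of these were constructed by Demers and Young \cite{DY06}.

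Our main result is Theorem \ref{Main}. We call $m_0$ a \emph{coboundary} if $|m_0(z)|^2=\eta(z^N)/\eta(z)$ for a positive $\eta\in L^1(\T)$. In that case the solutions are the multiples of $\eta$. In every other case, a nonzero solution in $L^p$ exists if and only if two conditions hold: the products $m_0(z)m_0(z^N)\cdots m_0(z^{N^{n-1}})$ decay exponentially almost everywhere, and an explicit decreasing iteration has a nonzero limit. All solutions are then given by one integral formula.

In Chapter \ref{Hold} we evaluate the criterion for H\"older continuous filters. If such a filter is not a coboundary, then \eqref{harm} has a nonzero solution if and only if
\begin{equation}\label{cycle}
\int_\T\log|m_0|\,d\mu<0
\quad\text{and}\quad
\prod_{j=0}^{\ell-1}\bigl|m_0(z^{N^j})\bigr|>1\ \text{ for some $\ell\geq1$ and $z=z^{N^\ell}$}.
\end{equation}
Here $\mu$ is normalized Haar measure. More generally, we find for each $p$ the exact set of positive eigenvalues of $R$ that have a nonnegative eigenfunction in $L^p$.

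In Chapter \ref{Rang} we find the range of the correspondence. A nonzero representation in which $V$ has absolutely continuous spectrum has a cyclic scaling vector, for some filter, if and only if one of the following holds. Either it is built from Haar measure on the solenoid and a function $u\colon\T\to\T$; or it has multiplicity one and its backward orbits eventually avoid a fixed subset of $\T$ of positive measure. There is a corresponding theorem for $d$ generators.

Several ideas come from earlier work. The use of Jensen's inequality and the Borel--Cantelli lemma to produce a fundamental domain is due to \cite{DS11,DJS12}, and Theorem \ref{Main}(ii) extends their decomposition to all filters and all $h$. Measures carried by one orbit with summable weights are familiar for conformal measures; see \cite{CT19}. Our iteration is the recursion for nonlinear capacity on a tree; see \cite{PP10}. To our knowledge the existence criteria, Theorems \ref{Main}(iii) and \ref{ThmHold}, and the range theorem, Theorem \ref{ThmRang}, are new.

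\section{The $N$-adic $ax+b$ group and its solenoid}\label{Sol}

Hilbert spaces are separable, and sets and functions are Borel. Put $Tz=z^N$ and
\[
(Pf)(z)=\frac1N\sum_{Tw=z}f(w),\qquad
f^{(n)}(z)=f(z)f(Tz)\cdots f(T^{n-1}z),\qquad f^{(0)}=1 .
\]
The map $T$ preserves $\mu$ and is ergodic, and images and preimages of null sets are null. For nonnegative functions, $\int Pf\,d\mu=\int f\,d\mu$ and $P((g\circ T)f)=g\,Pf$. A \emph{filter} is any function $m_0\colon\T\to\C$. We write $W=|m_0|^2$, so that $R^nf=P^n(W^{(n)}f)$, and we let $\cC$ be the cone of solutions of \eqref{harm}.

A \emph{representation} $\tilde\pi$ is a pair of unitaries on a Hilbert space $\cH$ with $UVU^{-1}=V^N$, that is, a unitary representation of the $N$-adic $ax+b$ group. We always assume that it is \emph{normal}, meaning that the spectral measure of $V$ is absolutely continuous. Then $\pi(f)=f(V)$ is defined for $f\in L^\infty(\T)$, and $U\pi(f)U^{-1}=\pi(f\circ T)$. A \emph{scaling vector} for $m_0$ is a vector $\varphi$ in the domain of $m_0(V)$ which satisfies \eqref{scal}. Its \emph{density} $h_\varphi$ is defined by $\langle\varphi\mid\pi(f)\varphi\rangle=\int fh_\varphi\,d\mu$.

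The solenoid is the compact group of two-sided orbits,
\[
K=\{\omega=(z_n)_{n\in\Z}\mid Tz_n=z_{n+1}\},\qquad(\sigma\omega)_n=z_{n+1}.
\]
Its Haar measure $\hat\mu$ is invariant and ergodic under $\sigma$. The commuting unitaries $U^nVU^{-n}$ have a joint spectral measure $E$ on $K$. For bounded functions $\Phi$ on $K$ we put $\pi(\Phi)=\int\Phi\,dE$. Then
\[
U\pi(\Phi)U^{-1}=\pi(\Phi\circ\sigma),\qquad\pi(f(z_{-n}))=U^{-n}\pi(f)U^n .
\]
The \emph{multiplicity} of $\tilde\pi$ is the least number of vectors that generate $\cH$ under the operators $\pi(\Phi)$.

Call a closed subspace $\cV$ \emph{refinable} if it is invariant under $\pi(L^\infty(\T))$ and $U$. The spaces $U^{-n}\cV$ then increase, and
\begin{equation}\label{ext}
\pi(f)U^{-n}\xi=U^{-n}\pi(f\circ T^n)\xi,\qquad\xi\in\cV .
\end{equation}
So the closure of their union is the subrepresentation generated by $\cV$, and this subrepresentation is determined up to equivalence by the restrictions of $\pi$ and $U$ to $\cV$.

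\begin{definition}\ 
\begin{enumerate}
\item A representation is of \emph{Haar type, of rank} $k\geq0$, if it is equivalent to the one on $L^2(K,\hat\mu;\C^k)$ given by
\[
(V\xi)(\omega)=z_0\xi(\omega),\qquad(U\xi)(\omega)=u(z_0)\xi(\sigma\omega),
\]
for some function $u$ from $\T$ to the unitary $k\times k$ matrices.
\item A representation is \emph{transient} if there is a set $A\subset\T$ with $\mu(A)>0$ and
\begin{equation}\label{trans}
E(\{\omega\mid z_{-n}\in A\text{ for infinitely many }n\geq0\})=0 .
\end{equation}
\end{enumerate}
\end{definition}

A representation of Haar type and rank one is irreducible, since the operators $\pi(\Phi)$ form a maximal abelian algebra and $\sigma$ is ergodic. If \eqref{trans} holds for $A$, it holds for $A\cup T^{-1}A\cup\dots\cup T^{-j}A$. Thus $\mu(A)$ can be taken arbitrarily close to $1$. Intersecting such sets, we see that finite direct sums of transient representations are transient.

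A set $F\subset K$ is \emph{wandering} if the sets $\sigma^nF$, $n\in\Z$, are disjoint. An example is
\[
F_A=\{\omega\mid z_0\in A,\ z_{-n}\notin A\text{ for all }n\geq1\}.
\]
Call a finite measure $\rho$ on a wandering set $F$ \emph{admissible} if its image under $z_0$ is absolutely continuous. It defines a normal representation $\tilde\pi_\rho$ on $L^2(F,\rho;\ell^2(\Z))$ by
\[
(\pi(\Phi)\xi)_n(\omega)=\Phi(\sigma^n\omega)\xi_n(\omega),\qquad(U\xi)_n=\xi_{n+1}.
\]

\begin{lemma}\label{Model}\ 
\begin{enumerate}
\item The commutant of $\tilde\pi_\rho$ is $L^\infty(F,\rho)$, and $\tilde\pi_\rho$ has no irreducible subrepresentation. Two admissible measures on $F$ give equivalent representations if and only if they have the same null sets. A vector $\xi$ is cyclic if one of its coordinates $\xi_n$ is nonzero $\rho$-a.e.
\item A representation satisfies \eqref{trans} if and only if it is a direct sum of representations $\tilde\pi_{\rho_i}$ with $\rho_i$ on $F_A$. The least possible number of summands is its multiplicity.
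\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad} (i): The map $(\omega,n)\mapsto\sigma^n\omega$ is one-to-one on $F\times\Z$. So the operators $\pi(\Phi)$ form the maximal abelian algebra $L^\infty(F\times\Z)$, and those which commute with $U$ are the functions independent of $n$. An admissible measure has no atoms, so the commutant has no minimal projections. The null sets of $\rho$ are the sets $B\subset F$ with $E(B)=0$. Conversely, if $\rho$ and $\rho'$ have the same null sets, multiplication by $(d\rho/d\rho')^{1/2}$ is an equivalence. For the last assertion, the vectors $\pi(\Phi\chi_{\sigma^nF})\xi$ are dense in the $n$th coordinate space, and $U$ permutes the coordinate spaces transitively.

\emph{Ad} (ii): Assume \eqref{trans} and put $F=F_A$. By normality and ergodicity, $E$ is carried by orbits that visit $A$, and by \eqref{trans} there is a first visit. Hence $\sum_nE(\sigma^nF)=I$, and $\xi\mapsto(E(F)U^n\xi)_{n\in\Z}$ is a unitary map onto $\ell^2(\Z;E(F)\cH)$. It turns $U$ into the shift, and $\pi(\Phi)$ into $\pi(\Phi\circ\sigma^n)$ in the $n$th coordinate. Now decompose $E(F)\cH$ into the least number of cyclic subspaces for $E$. This number is at most the multiplicity, since $E(F)$ maps generators of $\cH$ to generators of $E(F)\cH$. The converse assertions follow from the definition of $\tilde\pi_\rho$, which has multiplicity at most one.
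\end{proof}

Two quantities attached to the filter govern the existence problem. The first is
\[
\gamma=\limsup_{n\to\infty}W^{(n)}(z)^{1/n}\in[0,\infty].
\]
This function of $z$ satisfies $\gamma\leq\gamma\circ T$, so it is constant a.e., and we identify it with that constant. If $\log^+W\in L^1$, Birkhoff's theorem gives $\gamma=\exp\int\log W\,d\mu$.

For the second, let $1\leq p\leq\infty$ and $1/p+1/q=1$. For $f\geq0$ and $x\geq0$ set
\[
\Lambda_pf=\bigl(P((Wf)^q)\bigr)^{1/q},\qquad\Psi_p(x)=\frac{x}{(1+x^p)^{1/p}},
\]
with the limiting cases $\Lambda_1f(z)=\max_{Tw=z}W(w)f(w)$ and $\Psi_\infty(x)=\min(x,1)$. The operator $\Lambda_p$ is monotone, subadditive and positively homogeneous, and $\Psi_p$ is nondecreasing and $1$-Lipschitz. The functions
\begin{equation}\label{iter}
\beta_0=1,\qquad\beta_{j+1}=\Psi_p(\Lambda_p\beta_j)
\end{equation}
therefore decrease to a limit $b_p$, which we call the \emph{capacity function}. It satisfies $b_p=\Psi_p(\Lambda_pb_p)$. By induction on $j$,
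\begin{equation}\label{comp}
0\leq f\leq\Psi_p(\Lambda_pf)\quad\Longrightarrow\quad f\leq b_p ,
\end{equation}
where the inequalities may be read either everywhere or a.e.

\begin{theorem}\label{Main}
Let $m_0\colon\T\to\C$ be any Borel function.
\begin{enumerate}
\item Suppose that $m_0$ is a coboundary, $W=(\eta\circ T)/\eta$ a.e.\ with $0<\eta\in L^1$. Then $\gamma=1$ and $\cC=\{t\eta\mid t\geq0\}$. The representation with a cyclic scaling vector of density $\eta$ is irreducible and of Haar type, with $u=m_0/|m_0|$.

\item Suppose that $\gamma<1$. Fix $\theta\in(\gamma,1)$, and $C\geq1$ so large that
\begin{equation}\label{setA}
A=\{z\mid W^{(n)}(z)\leq C\theta^n\text{ for all }n\geq0\}
\end{equation}
has positive measure. On $F_A$ define functions $c_n$, $n\in\Z$, by $c_0=1$ and $c_{n+1}=m_0(z_n)c_n$. Then
\begin{equation}\label{pois}
\int_\T fh\,d\mu=\int_{F_A}\sum_{n\in\Z}|c_n|^2f(z_n)\,d\rho,\qquad f\in L^\infty(\T),
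\end{equation}
is a one-to-one correspondence between the functions $h\in\cC$ and the admissible measures $\rho$ on $F_A$ with $\int\sum_n|c_n|^2\,d\rho<\infty$. The representation with a cyclic scaling vector of density $h$ is $\tilde\pi_\rho$, with $\varphi=(c_n)_{n\in\Z}$.

\item Suppose that $m_0$ is not a coboundary, and let $1\leq p\leq\infty$. Then $\cC$ contains a nonzero function in $L^p(\T)$ if and only if
\[
\gamma<1\qquad\text{and}\qquad\mu(\{b_p>0\})>0 .
\]
\end{enumerate}
\end{theorem}

The set $A$ contains all zeros of $m_0$, so the $c_n$ are well defined on $F_A$ for negative $n$ also. Parts (ii) and (iii) show that, outside the coboundary case, $\cC$ is either $\{0\}$ or an infinite-dimensional cone without extreme rays. Lemma \ref{Model} then gives the commutants, and decides when two solutions have equivalent representations.

\begin{remark}\label{Rem1}
For $p=1$ the recursion reads $\beta_{j+1}(z)^{-1}=1+\min_{Tw=z}(W(w)\beta_j(w))^{-1}$. By compactness of the set of backward orbits of $z$,
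\[
\frac1{b_1(z)}=\min_{\omega\in K,\ z_0=z}\ \sum_{n\geq0}\frac1{W^{(n)}(z_{-n})} .
\]
So $b_1(z)>0$ means that this series converges along at least one backward orbit of $z$.
\end{remark}

\begin{remark}
The preprint version of \cite{Jor01} states that the representation in $L^2(\R)$ is irreducible, and that the $L^1$-eigenspace is finite-dimensional for continuous filters. These statements do not hold, as the description of the commutant in \cite{DL98} already shows. They are not used here.
\end{remark}

\section{Proof of Theorem \ref{Main}}\label{Proof}

The proof is divided into five lemmas. The first is essentially contained in \cite{Jor01,Dut06,DJ07}. We include the argument because our filters may be unbounded.

\begin{lemma}\label{Meas}
For $h\in\cC$ there is a unique measure $\nu_h$ on $K$ under which $z_{-n}$ has distribution $W^{(n)}h\,d\mu$ for all $n\geq0$. It satisfies
\begin{equation}\label{conf}
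\int\Phi\,d\nu_h=\int(\Phi\circ\sigma^n)\,W^{(n)}(z_0)\,d\nu_h,\qquad\Phi\geq0,\ n\geq0 .
\end{equation}
If $\varphi$ is a scaling vector, then $h=h_\varphi$ lies in $\cC$ and $\|E(\cdot)\varphi\|^2=\nu_h$. If $\varphi$ is cyclic, then $h$ determines the pair $(\tilde\pi,\varphi)$ up to unitary equivalence.
\end{lemma}

\begin{proof}
The distributions are consistent, since $P(W^{(n+1)}h)=W^{(n)}Rh$. So Kolmogorov's theorem gives $\nu_h$. For $\Phi=f(z_{-j})$ with $j\geq n$, both sides of \eqref{conf} equal $\int fW^{(j)}h\,d\mu$, and such functions determine a finite measure on $K$.

Given $\varphi$, identify the closure $\cV$ of $\pi(L^\infty(\T))\varphi$ with $L^2(h\,d\mu)$, so that $\varphi=1$. For bounded $f$ we have $Uf=m_0\cdot(f\circ T)$. As $U$ is isometric, $\int|f|^2Rh\,d\mu=\int|f|^2h\,d\mu$, whence $Rh=h$. The formula for $U$ now extends to all of $\cV$. Thus $\cV$ is refinable, and uniqueness follows from \eqref{ext}. Finally,
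\[
\|E(\{z_{-n}\in B\})\varphi\|^2=\|\pi(\chi_B)U^n\varphi\|^2=\int_BW^{(n)}h\,d\mu .\qedhere
\]
\end{proof}

\begin{lemma}\label{Dich}
Let $0\neq h\in\cC$. Then either $h>0$ and $Wh=h\circ T$ a.e., or $\gamma<1$.
\end{lemma}

\begin{proof}
From $Rh=h$ we get $Wh\leq N\,h\circ T$. So $Wh=g\cdot(h\circ T)$ with $0\leq g\leq N$, where we take $g=0$ on $\{h\circ T=0\}$. Then $Pg=\chi_{\{h>0\}}$, and so $\int g\,d\mu\leq1$. If $g=1$ a.e., the first alternative holds. Otherwise
\[
-\infty\leq\int\log g\,d\mu<\int(g-1)\,d\mu\leq0,
\]
and $g^{(n)}$ decays exponentially a.e.\ by Birkhoff's theorem. The same theorem gives $h(T^nz)=o(n)$ a.e. Since $W^{(n)}h=g^{(n)}\cdot(h\circ T^n)$, we obtain $\gamma<1$ on $\{h>0\}$, and hence a.e.
\end{proof}

Part (i) of the theorem follows. Indeed $R\eta=P(\eta\circ T)=\eta$, and $W^{(n)}=(\eta\circ T^n)/\eta$. Recurrence gives $\gamma\geq1$, and $\eta(T^nz)=o(n)$ gives $\gamma\leq1$. By Lemma \ref{Dich}, any nonzero $h\in\cC$ satisfies $Wh=h\circ T$. So $h/\eta$ is invariant, and hence constant. In the Haar type representation with $u=m_0/|m_0|$, the function $\varphi=\eta(z_0)^{1/2}$ is a scaling vector of density $\eta$. It is cyclic by irreducibility.

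\begin{lemma}
Part \textup{(ii)} of Theorem \ref{Main} holds.
\end{lemma}

\begin{proof}
Write $F=F_A$, and let $\rho$ be as in the theorem. The vector $\varphi=(c_n)$ is a scaling vector in $\tilde\pi_\rho$, and it is cyclic because $c_0=1$. Its density $h$ is given by \eqref{pois}. By Lemma \ref{Meas}, $h\in\cC$, and the spectral measure of $\varphi$ is $\nu_h$. Restricting this measure to $F$ gives $\rho=\nu_h|_F$. So $\rho\mapsto h$ is one-to-one.

Conversely, let $h\in\cC$ and $\rho=\nu_h|_F$, which is admissible. We have
\[
\sum_{n\geq0}\nu_h(\{z_{-n}\in A\})=\sum_{n\geq0}\int_AW^{(n)}h\,d\mu<\infty .
\]
So $\nu_h$-almost every orbit visits $A$ only finitely often in the past. It visits $A$ in the future, by ergodicity. Hence $\nu_h$ is carried by the disjoint union of the sets $\sigma^nF$. We claim that
\begin{equation}\label{piece}
\int_{\sigma^nF}\Phi\,d\nu_h=\int_F|c_n|^2\,(\Phi\circ\sigma^n)\,d\rho,\qquad n\in\Z,\ \Phi\geq0 .
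\end{equation}
For $n\geq0$, apply \eqref{conf} to $\chi_{\sigma^nF}\Phi$. For $n=-j<0$, apply \eqref{conf}, with exponent $j$, to $\chi_F|c_{-j}|^2(\Phi\circ\sigma^{-j})$, and use $|c_{-j}|^2=1/W^{(j)}(z_{-j})$. Summing \eqref{piece} over $n$ with $\Phi=f(z_0)$ gives \eqref{pois}, and $f=1$ gives the integrability condition.
\end{proof}

In the two remaining lemmas $p$ is fixed, and we write $\Lambda$, $\Psi$, $b$ for $\Lambda_p$, $\Psi_p$, $b_p$.

\begin{lemma}
If $m_0$ is not a coboundary and $0\neq h\in\cC\cap L^p$, then $\gamma<1$ and $\mu(\{b>0\})>0$.
\end{lemma}

\begin{proof}
Lemma \ref{Dich} gives $\gamma<1$. If $p=\infty$, then $h/\|h\|_\infty\leq b$ by \eqref{comp}.

Let $p<\infty$. Let $h_n$ be the density defined by the $n$th term of \eqref{pois}. Then $h=\sum_{n\in\Z}h_n$, $Rh_n=h_{n+1}$, and $h_0\neq0$. Since $\sum_nh_n^p\leq h^p$, the functions
\[
e_n=\sum_{i\geq0}P^i(h_{n-i}^p)=h_n^p+Pe_{n-1}
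\]
are integrable. We show by induction on $j$ that $h_n\leq\beta_je_n^{1/p}$ a.e.\ for all $n$. This is clear for $j=0$. If it holds for $j$, then H\"older's inequality on the $N$ preimages of a point gives
\[
h_n=P(Wh_{n-1})\leq(\Lambda\beta_j)\,(Pe_{n-1})^{1/p}=(\Lambda\beta_j)\,(e_n-h_n^p)^{1/p}.
\]
Solving for $h_n$, we get $h_n\leq\Psi(\Lambda\beta_j)e_n^{1/p}$, which is the assertion for $j+1$. In the limit $h_0\leq b\,e_0^{1/p}$. So $b>0$ a.e.\ on $\{h_0>0\}$.
\end{proof}

\begin{lemma}
If $\gamma<1$ and $\mu(\{b>0\})>0$, then $\cC$ contains a nonzero function in $L^p$.
\end{lemma}

\begin{proof}
We first construct a right inverse of $R$. The sets $\{b>0\}$ and $\{\Lambda b>0\}$ coincide. Choose $a\geq0$ which gives equality in H\"older's inequality:
\[
P(Wba)=\Lambda b\quad\text{and, if $p<\infty$,}\quad P(a^p)=1\qquad\text{on }\{b>0\}.
\]
For $1<p<\infty$ take $a=(Wb/(\Lambda b)\circ T)^{q-1}$, and for $p=\infty$ take $a=1$. For $p=1$, let $a$ be $N$ at the first preimage where $Wb$ is largest, and $0$ at the others. Here and below $0/0=0$. For $f\geq0$ vanishing on $\{b=0\}$, put
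\[
Qf=a\,b\cdot\Bigl(\frac{f}{\Lambda b}\Bigr)\circ T .
\]
Then $Qf$ also vanishes on $\{b=0\}$, and $RQf=f$.

Choose $C$ in \eqref{setA} so large that $f=b\chi_A$ is nonzero. If $p=\infty$, then $Q^nf\leq b\leq1$ for all $n$, since $b\leq\Lambda b$. If $p<\infty$, then $b^{-p}=1+(\Lambda b)^{-p}$ on $\{b>0\}$. So for $g=Q^nf$,
\[
\int\Bigl(\frac{Qg}{b}\Bigr)^pd\mu\leq\int\Bigl(\frac g{\Lambda b}\Bigr)^pd\mu=\int\Bigl(\frac gb\Bigr)^pd\mu-\int g^p\,d\mu .
\]
Summing over $n$,
\begin{equation}\label{ener}
\sum_{n\geq0}\|Q^nf\|_p^p\leq1\qquad(p<\infty).
\end{equation}

The series $\sum Q^nf$ need not converge in $L^p$, so we cut its terms down to disjoint supports. Since $RQ=I$, there is a finite nonzero measure $\nu$ on $K$ under which $z_{-n}$ has distribution $W^{(n)}Q^nf\,d\mu$ for all $n\geq0$. Under $\nu$ we have $z_0\in A$ a.e., and
\[
\nu(\{z_{-n}\in A\})\leq C\theta^n\|Q^nf\|_1\leq C\theta^n .
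\]
By the Borel--Cantelli lemma there is a $k\geq0$ for which the set
\[
B=\{\omega\mid z_{-k}\in A,\ z_{-n}\notin A\text{ for all }n>k\}
\]
has $\nu(B)>0$. For $n\geq k$, let $f_n\,d\mu$ be the distribution of $z_{-n}$ under the measure $\chi_BW^{(n)}(z_{-n})^{-1}\,d\nu$. Then $0\leq f_n\leq Q^nf$ and $f_k\neq0$. The identity $W^{(n+1)}(z_{-n-1})=W(z_{-n-1})W^{(n)}(z_{-n})$ gives $Rf_{n+1}=f_n$.

The function $f_n$ is carried by the points whose forward orbit first enters $A$ at time $n-k$. These sets are disjoint. So $\sum_{n>k}f_n\in L^p$, by \eqref{ener} or by $f_n\leq1$. Moreover $f_k$ is carried by $A$, so that
\[
\|R^nf_k\|_p=\|P^n(W^{(n)}f_k)\|_p\leq C\theta^n\|f_k\|_p .
\]
Therefore
\[
h=\sum_{n>k}f_n+\sum_{n\geq0}R^nf_k
\]
is a nonzero element of $L^p$, and $Rh=h$ by monotone convergence.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\section{H\"older filters}\label{Hold}

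In this chapter $W$ is H\"older continuous of order $\alpha\in(0,1]$, and it may have an arbitrary set of zeros. Thus $\gamma=\exp\int\log W\,d\mu$. We write $\T$ additively as $\R/\Z$. The supremum norm is $\|f\|$, and the $\alpha$-H\"older seminorm is $[f]$. Let $r_p$ be the spectral radius of $R$ on $L^p(\T)$.

\begin{theorem}\label{ThmHold}
Let $W$ be H\"older continuous, $\lambda>0$, and $1\leq p\leq\infty$. The equation $Rh=\lambda h$ has a nonzero nonnegative solution in $L^p(\T)$ if and only if one of the following holds:
\begin{enumerate}
\item $\gamma<\lambda<r_p$;
\item $p=\infty$ and $\gamma<\lambda=r_\infty$;
\item $\lambda^{-1/2}m_0$ is a coboundary. In this case $\lambda=\gamma$ and $h$ is continuous.
\end{enumerate}
Moreover $r_1=\sup\{W^{(\ell)}(x)^{1/\ell}\mid\ell\geq1,\ T^\ell x=x\}$.
\end{theorem}

The case $p=\lambda=1$ is the criterion \eqref{cycle}. The main point of the proof is to exclude the endpoint $\lambda=r_p$ for $p<\infty$, which is done in Lemma \ref{Crit}.

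The operator $R^n$ on $L^p$ is in duality with $f\mapsto W^{(n)}\cdot(f\circ T^n)$ on $L^q$, whose norm is $\|\Lambda_p^n1\|$. Hence
\begin{equation}\label{rad}
r_p=\lim_n\|\Lambda_p^n1\|^{1/n},\qquad N^{-1/q}r_1\leq r_p\leq r_1 .
\end{equation}
Put $\Delta_tf(x)=|f(x+t)-f(x)|$. The preimages of $x+t$ are those of $x$ translated by $t/N$. So for bounded $f\geq0$ the triangle inequality gives
\begin{equation}\label{diff}
\Delta_t\Lambda_pf\leq\Lambda_p\Delta_{t/N}f+[W]\,|t|^\alpha\|f\| .
\end{equation}
By iteration there are constants $C_k$, independent of $f$, with
\begin{equation}\label{LY}
[\Lambda_p^kf]\leq N^{-k\alpha}\|\Lambda_p^k1\|\,[f]+C_k\|f\| .
\end{equation}

The next lemma is a known form of the Ruelle--Perron--Frobenius theorem; compare \cite{Hen93}.

\begin{lemma}\label{Eig}
If $p>1$ and $r_p>0$, there is a continuous $v\geq0$ with $\|v\|=1$ and $\Lambda_pv=r_pv$.
\end{lemma}

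\begin{proof}
The linear operator $Lf=P(W^qf)$ on $C(\T)$ has spectral radius $\varrho=r_p^q$. It is the operator $\Lambda_\infty$ of the H\"older weight $W^q$, so it satisfies \eqref{LY}. Fix $k$ with $N^{-k\alpha}\|L^k1\|\leq\varrho^k/2$. For $s>\varrho$ put $f_s=\sum_{n\geq0}s^{-n}L^n1\geq1$. The partial sums $S_J$ over $n<kJ$ satisfy $S_{J+1}=S_1+s^{-k}L^kS_J$. Hence $[S_{J+1}]\leq\frac12[S_J]+C\|f_s\|$, and so $[f_s]\leq C'\|f_s\|$, with constants independent of $s$. Next,
\[
Lf_s=s(f_s-1)\leq s\bigl(1-\|f_s\|^{-1}\bigr)f_s .
\]
This forces $\varrho\leq s(1-\|f_s\|^{-1})$, so $\|f_s\|\to\infty$ as $s\downarrow\varrho$. By the Arzel\`a--Ascoli theorem, $f_s/\|f_s\|$ has a uniform limit point $f$, and $Lf=\varrho f$. Take $v=f^{1/q}$.
\end{proof}

\begin{lemma}\label{Crit}
For $p<\infty$, the function $b_p$ is positive on a set of positive measure if and only if $r_p>1$. For $p=\infty$ this happens if and only if $r_\infty\geq1$.
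\end{lemma}

\begin{proof}
Let $p=\infty$. If $r_\infty\geq1$, the function $v$ of Lemma \ref{Eig} satisfies $v\leq b_\infty$, by \eqref{comp}. Conversely, $b_\infty\leq R^nb_\infty$ for all $n$, so $b_\infty\neq0$ implies $r_\infty\geq1$.

Let $p<\infty$ and drop the index $p$ from $\Lambda$, $\Psi$, $b$. If $r_p>1$, there is a nonzero continuous $v\geq0$ with $\Lambda v\geq rv$ for some $r>1$. For $p>1$ this is Lemma \ref{Eig}. For $p=1$, choose $p'>1$ with $r_{p'}>1$ by \eqref{rad}, and use $\Lambda_1\geq\Lambda_{p'}$. For small $\varepsilon>0$ we have $\varepsilon v\leq\Psi(\Lambda(\varepsilon v))$, and so $\varepsilon v\leq b$.

Now suppose that $r_p\leq1$ and that $b$ is not identically zero. Since $\Psi$ is $1$-Lipschitz and $\beta_j\leq1$, \eqref{iter} and \eqref{diff} give by induction
\[
[\beta_j]\leq[W]\sum_{i\geq0}N^{-i\alpha}\|\Lambda^i1\|<\infty .
\]
So $b$ is H\"older continuous. Let $Z=\{b=0\}$. From $b=\Psi(\Lambda b)$ we see that $\Lambda b>b$ off $Z$, and that $\Lambda b=0$ on $Z$. The second fact shows that $\Lambda$ preserves the class of nonnegative functions vanishing on $Z$. If $Z$ is empty, compactness gives $\Lambda b\geq rb$ with $r>1$, contrary to $r_p\leq1$.

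If $Z$ is not empty, we modify $b$ near $Z$ to get a uniform gain. Let $D(x)=\operatorname{dist}(x,Z)^\alpha$, so that $D\leq1$, $[D]\leq1$, and $b\leq[b]D$. Choose $k\geq1$ with $N^{-k\alpha}\|\Lambda^k1\|\leq1/4$, and then $\delta>0$ with $C_k\delta\leq1/4$. Put $g=\min(D,\delta)$. By \eqref{LY} we have $[\Lambda^kg]\leq1/2$. Since $\Lambda^kg$ vanishes on $Z$, it follows that $\Lambda^kg\leq D/2$.

Choose $\kappa>0$ such that $\Lambda b\geq b+\kappa$ on the compact set $\{D\geq\delta\}$. Then choose $0<\varepsilon\leq\kappa$ so small that $w=\max(b-\varepsilon g,0)$ is nonzero. By subadditivity,
\[
\Lambda^kw\geq\Lambda^kb-\varepsilon\Lambda^kg\geq\Lambda b-\varepsilon D/2 .
\]
Where $D\geq\delta$, the right side is at least $b+\kappa/2\geq(1+\kappa/2)w$. Where $D<\delta$ and $w>0$, it is at least
\[
b-\frac{\varepsilon D}2=w+\frac{\varepsilon D}2\geq\Bigl(1+\frac{\varepsilon}{2[b]}\Bigr)w .
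\]
Thus $\Lambda^kw\geq rw$ everywhere, for some $r>1$. By \eqref{rad}, $r_p\geq r^{1/k}>1$, a contradiction.
\end{proof}

The last two lemmas are versions, for weights with zeros, of Liv\v{s}ic regularity and of periodic approximation; compare \cite{Liv72,Bac17}.

\begin{lemma}\label{Livs}
If $W=(\eta\circ T)/\eta$ a.e.\ with $0<\eta\in L^1$, then $\eta$ agrees a.e.\ with a continuous function.
\end{lemma}

\begin{proof}
Since $\gamma=1$, we have $\log W\in L^1$. By the Borel--Cantelli lemma, $j^{-1}\log W(x_{-j})\to0$ for $\hat\mu$-a.e.\ orbit $\omega=(x_n)$. For such an orbit $\sum_jN^{-j\alpha}/W(x_{-j})<\infty$. So the product
\[
\Pi_\omega(t)=\prod_{j\geq1}\frac{W(x_{-j}+tN^{-j})}{W(x_{-j})}
\]
converges uniformly for $t\in[0,2]$, and it is continuous in $t$. For a.e.\ $(\omega,t)$,
\[
\frac{\eta(x_0+t)}{\eta(x_0)}=\frac{\eta(x_{-n}+tN^{-n})}{\eta(x_{-n})}\prod_{j=1}^n\frac{W(x_{-j}+tN^{-j})}{W(x_{-j})} .
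\]
The first factor on the right tends to $1$ in measure, because $x_{-n}$ has distribution $\mu$ and translation is continuous in measure. Hence $\eta(x_0+t)=\eta(x_0)\Pi_\omega(t)$ for a.e.\ $(\omega,t)$. Fix one $\omega$ for which this holds for a.e.\ $t$.
\end{proof}

\begin{lemma}\label{Clos}
If $r_1>1$, then $W^{(\ell)}(y)>1$ for some $\ell\geq1$ and some $y=T^\ell y$.
\end{lemma}

\begin{proof}
Choose $1<\lambda<r_1<\lambda'<N^\alpha\lambda$, and $p>1$ with $r_p>\lambda$. The function $v$ of Lemma \ref{Eig} satisfies $\Lambda_1v\geq r_pv$. Start at a point $x_0$ with $v(x_0)=1$, and at each step choose a preimage where $Wv$ is largest. This gives a backward orbit with $W^{(n)}(x_{-n})\geq r_p^n$. So the sequence $\lambda^{-n}W^{(n)}(x_{-n})$ tends to infinity, and infinitely many of its terms are no larger than any later term. For each such index $n$,
\[
W^{(j)}(x_{-n-j})\geq\lambda^j\quad\text{and}\quad W(x_{-n-j})\geq C^{-1}(\lambda/\lambda')^j,\qquad j\geq1 .
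\]
The second estimate follows from the first and $\|W^{(j-1)}\|\leq C\lambda'^{\,j}$.

By compactness there are two such indices $n<n+\ell$ with $x_{-n-\ell}=x_{-n}+s$ and $|s|$ as small as we please. Put $t=s/(1-N^{-\ell})$ and $y_j=x_{-n-j}+tN^{-j}$. Then $Ty_j=y_{j-1}$ and $y_\ell=y_0$. With $\zeta=\lambda'/(N^\alpha\lambda)<1$ we have
\[
W(y_j)\geq W(x_{-n-j})\bigl(1-C'|s|^\alpha\zeta^j\bigr).
\]
So $W^{(\ell)}(y_\ell)\geq\lambda^\ell(1-C''|s|^\alpha)$ for small $s$, with $C''$ independent of $n$ and $\ell$. This exceeds $1$ if $s$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHold}]
Replacing $W$ by $W/\lambda$ divides $\gamma$ and $r_p$ by $\lambda$. So the criterion follows from Theorem \ref{Main} and Lemmas \ref{Crit} and \ref{Livs}. In the formula for $r_1$, the inequality $\geq$ is clear from \eqref{rad}. The opposite one is Lemma \ref{Clos}, applied to $W/\lambda$ for each $\lambda<r_1$.
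\end{proof}

\begin{example}
Suppose that $R1=1$ and $W(0)=N$. Then $W\leq N$ gives $\Lambda_p1\leq N^{1/p}$, while $\Lambda_p^n1(0)\geq N^{n/p}$. So $r_p=N^{1/p}$. For the Haar filter, $N=2$ and
\[
W(z)=\frac{|1+z|^2}2=\frac12\,\frac{|1-z^2|^2}{|1-z|^2}.
\]
The positive eigenvalues with a nonnegative $L^p$ eigenfunction therefore form the interval $[\frac12,2^{1/p})$ for $p<\infty$, and $[\frac12,1]$ for $p=\infty$.
\end{example}

\begin{example}
Theorem \ref{ThmHold} fails for weights that are merely continuous. Let $W$ be continuous and vanish for $|x|\geq1/(4N)$, with $W(0)=1$ and $W(x)=1+2/\log_N(1/|x|)$ for small $x\neq0$. If $W^{(n)}(x)\neq0$, then $|x|<N^{-n}$. Hence $\|W^{(n)}\|=O(n^2)$, so $r_1=1$, and no cycle has product larger than $1$. But $\gamma=0$, and $W^{(n)}(xN^{-n})\geq cn^2$ with $c=c(x)>0$ for small $x\neq0$. By Remark \ref{Rem1} and Theorem \ref{Main}, $\cC\neq\{0\}$.
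\end{example}

\section{The representations which have scaling vectors}\label{Rang}

We now fix the representation and look for a filter. A \emph{resolution subspace} is a refinable subspace $\cV$ for which $\bigcup_nU^{-n}\cV$ is dense. Its \emph{dimension function} is the spectral multiplicity function of $V$ on $\cV$. This function is at most $d$ exactly when $\cV$ is generated under $\pi(L^\infty(\T))$ by $d$ vectors. Refinability then says that these vectors satisfy a scaling equation with a $d\times d$ matrix filter. For $d=1$ we get the cyclic scaling vectors.

\begin{theorem}\label{ThmRang}
Let $\tilde\pi$ be a normal representation.
\begin{enumerate}
\item It has a resolution subspace with dimension function at most $d<\infty$ if and only if it is the direct sum of a representation of Haar type, of some rank $k\leq d$, and a transient representation of multiplicity at most $d-k$.
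\item It has a resolution subspace with a.e.\ finite dimension function if and only if it is the direct sum of a representation of Haar type and a transient representation.
\item If $\tilde\pi$ is nonzero, it has a cyclic scaling vector for some filter if and only if it is either of Haar type and rank one, or transient of multiplicity one. In that case one can choose $m_0$ and $\varphi$ so that $m_0\neq0$ a.e., $R1=1$, and the translates $V^j\varphi$, $j\in\Z$, are orthonormal.
\end{enumerate}
\end{theorem}

We use the multiplicative ergodic theorem in the following form \cite[Theorem 1.6]{Rue79}, which does not require invertibility. Let $B$ be a matrix function on $\T$ with $\log^+\|B\|\in L^1$, and let $B_n(z)=B(T^{n-1}z)\cdots B(z)$. For a.e.\ $z$, the matrices $(B_n^*B_n)^{1/2n}$ converge, and $\|B_nv\|^{1/n}\to\lambda$ for each eigenvector $v$ of the limit with eigenvalue $\lambda$. By Birkhoff's theorem, the determinant of the limit is $\exp\int\log|\det B|\,d\mu$. Hence:
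\begin{equation}\label{MET}
\begin{gathered}
\text{if }\textstyle\int\log|\det B|\,d\mu<0,\text{ then for a.e.\ $z$}\\
\text{there is a $v\neq0$ with }\textstyle\sum_n\|B_n(z)v\|^2<\infty .
\end{gathered}
\end{equation}

\begin{lemma}\label{Split}
Let $\cV$ be a resolution subspace with a.e.\ finite dimension function. There is a refinable subspace $\cV^0\subset\cV$, with a constant dimension function $k$, such that:
\begin{enumerate}
\item if $k=0$, the representation is transient;
\item if $\cV^0=\cV$, the representation is of Haar type and rank $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cV=\int^\oplus\cV(z)\,d\mu(z)$, with $\cV(z)=\C^{d(z)}$. Let $\epsilon_i\in\cV$ be the $i$th basis vector on $\{d\geq i\}$, and zero elsewhere. Let $M(z)\colon\cV(Tz)\to\cV(z)$ be the matrix with columns $(U\epsilon_i)(z)$, $i\leq d(Tz)$. The covariance relation and the fact that $U$ is isometric give
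\[
(U\xi)(z)=M(z)\xi(Tz)\quad(\xi\in\cV),\qquad P(M^*M)=I .
\]
With $M^{(n)}(z)=M(z)\cdots M(T^{n-1}z)$, set
\[
\cV^-(z)=\Bigl\{v\in\cV(z)\Bigm|\sum_n\|M^{(n)}(z)^*v\|^2<\infty\Bigr\},\qquad\cV^0(z)=\cV(z)\ominus\cV^-(z).
\]
These fields are measurable, since $\cV^-(z)$ is the range of the decreasing limit of the matrices $(I+\sum_{j\leq n}M^{(j)}(z)M^{(j)}(z)^*)^{-1}$.

A vector $v\in\cV(z)$ lies in $\cV^-(z)$ if and only if $M(z)^*v\in\cV^-(Tz)$. This has two consequences. First, $M(z)\cV^0(Tz)\subset\cV^0(z)$, so $\cV^0=\int^\oplus\cV^0(z)\,d\mu$ is refinable. Second, $M(z)^*$ induces an injection of $\cV(z)/\cV^-(z)$ into $\cV(Tz)/\cV^-(Tz)$. So $\dim\cV^0(z)\leq\dim\cV^0(Tz)$, and by ergodicity this dimension is a constant $k$.

\emph{Ad} (i): If $k=0$, then $\sum_n\|M^{(n)}(z)\|^2$ is finite a.e., and hence bounded on a set $A$ of positive measure. For bounded $\xi\in\cV$,
\[
\sum_{n\geq0}\|E(\{z_{-n}\in A\})\xi\|^2=\sum_{n\geq0}\int_A\|M^{(n)}(z)\xi(T^nz)\|^2\,d\mu<\infty .
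\]
By the Borel--Cantelli lemma, the projection in \eqref{trans} annihilates $\cV$. It commutes with $U$, so it is zero.

\emph{Ad} (ii): Now $M$ is a $k\times k$ matrix function with $\int M^*M\,d\mu=I$, and $\cV^-(z)=0$ a.e. Applying \eqref{MET} to $B=M^*$, we get
\[
\int\log\det(M^*M)\,d\mu\geq0=\int\operatorname{tr}(M^*M-I)\,d\mu .
\]
For $X\geq0$ we have $\log\det X\leq\operatorname{tr}(X-I)$, with equality only for $X=I$. So $M$ is unitary a.e. In the Haar type representation with $u=M$, the functions of $z_0$ form a resolution subspace on which $\pi$ and $U$ act as they do on $\cV$. By \eqref{ext} the two representations are equivalent.
\end{proof}

\begin{lemma}\label{Cons}
Let $\tilde\pi$ be transient of multiplicity one.
\begin{enumerate}
\item It has a cyclic scaling vector of density $1$, for a filter which is nonzero a.e.
\item If \eqref{trans} holds for $A$, it has a cyclic scaling vector whose density vanishes on $A$.
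\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Model} we may take $\tilde\pi=\tilde\pi_\rho$, with $\rho$ on $F_A$.

\emph{Ad} (i): Let $\tau(z)=\min\{n\geq0\mid T^nz\in A\}$, which is finite a.e. Define
\[
m_0(z)=2\quad(z\notin A),\qquad m_0(z)=2^{-1-\tau(Tz)}\quad(z\in A).
\]
For $\omega\in F_A$, let $j_n$ be the number of indices $i<n$ with $z_i\in A$. Put $c_n=2^{-j_n-\tau(z_n)}$. Then $c_0=1$ and $c_{n+1}=m_0(z_n)c_n$. The pairs $(j_n,\tau(z_n))$, $n\in\Z$, are distinct, so $\sum_nc_n^2\leq(4/3)^2$. Hence $\varphi=(c_n)$ is a cyclic scaling vector.

Let $h$ be its density. Since $W>0$ and $Wh\leq N\,h\circ T$, the set $\{h>0\}$ is invariant up to null sets, so it has full measure. We now use the cocycle change of \cite[Chapter 5]{Jor01}. The vector $h^{-1/2}(V)\varphi$ is cyclic, has density $1$, and is a scaling vector for the filter $m_0\cdot(h/h\circ T)^{1/2}$.

\emph{Ad} (ii): Take $\varphi_n=2^n$ for $n<0$, and $\varphi_n=0$ for $n\geq0$. This is a cyclic scaling vector for the filter which equals $0$ on $T^{-1}A$ and $2$ elsewhere. Its density vanishes on $A$, because $z_n\notin A$ for $n<0$.
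\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRang}]
We begin with sufficiency. In a representation of Haar type and rank $k$, the functions of $z_0$ form a resolution subspace of dimension $k$. For $k=1$, the constant function is a cyclic scaling vector of density $1$, with filter $u$. A transient representation is a direct sum of transient representations of multiplicity one, by Lemma \ref{Model}. So Lemma \ref{Cons}(i) gives sufficiency in (i) and (iii). Density $1$ means that the translates are orthonormal, and it implies $R1=1$ by Lemma \ref{Meas}. For (ii), apply Lemma \ref{Cons}(ii) to the $i$th summand, with a set $A_i$ of measure larger than $1-2^{-i}$. The direct sum of the resulting resolution subspaces has dimension function at most $\sum_i(1-\chi_{A_i})$, which is finite a.e.

For necessity, take $\cV^0$ and $k$ from Lemma \ref{Split}. Let $\cH'$ be the subrepresentation generated by $\cV^0$, and let $\cV''$ be the closure of the projection of $\cV$ onto $\cH''=\cH\ominus\cH'$. The projection commutes with $\pi$ and $U$, and it annihilates $\cV^0$. So $\cV''$ is a resolution subspace for $\cH''$, and
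\begin{equation}\label{drop}
\dim\cV''(z)\leq\dim\cV(z)-k\quad\text{a.e.}
\end{equation}

We prove (i) by induction on $d$, the case $d=0$ being trivial. If $k=d$, then $\cV^0=\cV$, and the representation is of Haar type and rank $d$. If $k=0$, it is transient, and we check that its multiplicity is at most $d$. Let $\varphi_1,\dots,\varphi_d$ generate $\cV$. The subspace generated by $U^{-n}\cV$ under the operators $\pi(\Phi)$ is generated by the $d$ vectors $U^{-n}\varphi_i$. These subspaces increase and have dense union, so the fibres of $\cH$ over $K$ have dimension at most $d$. Finally, if $0<k<d$, apply the induction hypothesis to $\cH'$ with the bound $k$, and to $\cH''$ with the bound $d-k$. Both classes of representations are closed under finite direct sums. Ranks add, and multiplicities at most add. This proves (i), and necessity in (iii) is the case $d=1$.

We prove (ii) by induction on the essential infimum of the dimension function, which is at least $k$. If $k=0$, the representation is transient. If $k>0$, then (i) applies to $\cH'$, and by \eqref{drop} the induction hypothesis applies to $\cH''$.
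\end{proof}

For instance, the direct sum of the representation in $L^2(\R)$ and one of Haar type and rank one is normal and has multiplicity one. By Theorem \ref{ThmRang} it needs exactly two refinable generators. We conclude by showing that transience cannot be weakened to the existence of a fundamental domain.

\begin{example}
Describe an orbit by its base $N$ digits $(a_n)_{n\in\Z}$, so that $z_n=\exp(2\pi i\sum_{j\geq0}a_{n+j}N^{-j-1})$. Put $n_k=N^{k^2}$ for $k\geq1$. Let $\rho$ be the measure under which $a_{-n_k}=0$ for all $k$, and the other digits are independent and uniform. Let $F$ be the set of orbits $\omega$ that satisfy $a_{-n_k}=0$ for all $k$, while no $\sigma^j\omega$ with $j\neq0$ does. Then $F$ is wandering and $\rho(F)=1$. So $\tilde\pi_\rho$ is a normal representation of multiplicity one, with a fundamental domain.

Under $\rho$, the point $z_{-n_k}$ has a density $g_k\leq N^k$ which depends only on the first $n_k$ digits. For $0\leq i<N^{2k}$, the point $z_{-(i+1)n_k}$ has density $g_k\circ T^{in_k}$. These $N^{2k}$ functions are independent under $\mu$, with mean $1$ and variance at most $N^k$. Their average therefore tends to $1$ in $L^2(\mu)$ as $k\to\infty$. Consequently
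\[
\limsup_{n\to\infty}\rho(\{z_{-n}\in A\})\geq\mu(A)\qquad\text{for every }A\subset\T,
\]
and $\tilde\pi_\rho$ is not transient. It has no nonzero summand of Haar type, because $\hat\mu$ vanishes on wandering sets. By Theorem \ref{ThmRang}, it has no cyclic scaling vector for any filter, and no resolution subspace with a finite dimension function.
\end{example}

\end{document}
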